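\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\lev}[2]{\langle #1,#2\rangle_\ell}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Equivalence and rigidity: a short proof]
{A short proof of the equivalence and rigidity theorems for
hypersurfaces embedded into hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{s1}

The aim of this paper is to give a short proof of the theorem of Ebenfelt,
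Huang and Zaitsev \cite{EHZ05} on Levi-nondegenerate hypersurfaces that embed
into a hyperquadric with small codimension. The embedding provides such a
hypersurface with an equation that differs from that of a hyperquadric by a
term of small rank, and the theorem (Theorem~\ref{equiv} below) asserts that
{\em every formal equivalence between two such equations is linear
fractional}. The original proof normalizes the mapping and proceeds by
induction on the weight. Each step uses a uniqueness theorem for the
Chern--Moser operator and a separate vanishing lemma, and both of these rest on
an iterated form of a lemma of Huang. We normalize instead the {\em multiplier}
relating the two defining functions. One comparison of lowest order terms then
proves the theorem, with no induction.

The same argument gives the second main result of \cite{EHZ05}, the rigidity of
embeddings of small codimension (Theorem~\ref{rigid}). Beyond linear algebra
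and formal power series, we use only the fact that a nonempty algebraic subset
of $\C^n$ defined by fewer than $n$ equations is infinite.

We first fix the notation. Let $n\ge1$, $0\le\ell\le n/2$ and
$Z=(z,w)\in\C^n\times\C$, and put
\[
\lev{z}{\xi}:=-\sum_{j\le\ell}z_j\xi_j+\sum_{j>\ell}z_j\xi_j,
\qquad \rho(Z,\bar Z):=\lev{z}{\bar z}-\im w.
\]
The hyperquadric $\{\rho=0\}$ is denoted by $\HH^{2n+1}_\ell$, and its group of
local automorphisms fixing $0$ by $\Aut(\HH^{2n+1}_\ell,0)$. All series are
formal, and $Z,\bar Z$ are treated as independent variables. We write
$\phi=O(2)$ if $\phi$ is a (scalar or vector) series in $Z$ alone without
constant or linear terms. A formal hypersurface $(M,0)$ is
{\em Levi-nondegenerate of signature $\ell$} if, in suitable coordinates, it is
defined by $\rho+A$, where $A$ is real and has no terms of degree less than
three. A formal mapping $H$ with $H(0)=0$ {\em sends} the hypersurface defined
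by $R$ into the one defined by $R'$ if
\[
R'(H,\bar H)=QR
\]
for some series $Q(Z,\bar Z)$. This series is unique and real, and we call it
the {\em multiplier}. The mapping is an {\em equivalence} if $dH(0)$ is
invertible and an {\em embedding} if $dH(0)$ is injective.

\begin{Def}[\cite{EHZ05}]
The class $\cH_k$ consists of the real series of the form
$A=\sum_{j=1}^k\phi_j(Z)\ov{\psi_j(Z)}$ with $\phi_j,\psi_j=O(2)$.
\end{Def}

The main theorem is the following. (References to \cite{EHZ05} follow the
numbering of the arXiv version.)

\begin{Thm}[{\cite[Theorem 1.3]{EHZ05}}]\label{equiv}
For $j=1,2$, let $M_j\subset\C^{n+1}$ be given by
\[
\im w=\lev{z}{\bar z}+A_j(Z,\bar Z),\qquad A_j\in\cH_{k_j},
\]
where $k_1+k_2<n$. Then every formal equivalence from $(M_1,0)$ to $(M_2,0)$ is
the Taylor series of an element of $\Aut(\HH^{2n+1}_\ell,0)$ of the form
\begin{equation}\label{T}
T=\frac{(\lambda(z+aw)U,\ \sigma\lambda^2w)}{q},\qquad
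q=1-2i\lev{z}{\bar a}-(r+i\lev{a}{\bar a})w,
\end{equation}
with $\lambda>0$, $r\in\R$, $a\in\C^n$, $\sigma=\pm1$, and $U$ an invertible
matrix satisfying $\lev{zU}{\ov{zU}}=\sigma\lev{z}{\bar z}$. Moreover,
\begin{equation}\label{rel}
A_1=\sigma\lambda^{-2}|q|^2A_2(T,\bar T).
\end{equation}
In particular, $(M_1,0)$ and $(M_2,0)$ are formally equivalent precisely when
some element of $\Aut(\HH^{2n+1}_\ell,0)$ sends the first to the second.
\end{Thm}

In the rigidity theorem, $L(z,w):=(z,0,w)$ denotes the linear embedding between
hyperquadrics of the same signature. For $\ell=n/2$ we also need the
automorphism $\tau(z,w):=(z_{\ell+1},\dots,z_n,z_1,\dots,z_\ell,-w)$ of
$\HH^{2n+1}_\ell$.

\begin{Thm}[{\cite[Theorems 1.6 and 1.7]{EHZ05}}]\label{rigid}
Let $(M,0)\subset\C^{n+1}$ be a formal Levi-nondegenerate hypersurface of
signature $\ell\le n/2$.

{\rm (a)} Let $H_j\colon(M,0)\to(\HH^{2(n+k_j)+1}_\ell,0)$, $j=1,2$, be formal
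embeddings with $k_1\le k_2$ and $k_1+k_2<n$. Unless $\ell=n/2$ and $M$ is
formally equivalent to $\HH^{2n+1}_\ell$, we have $H_2=T\circ L\circ H_1$ for
some $T\in\Aut(\HH^{2(n+k_2)+1}_\ell,0)$.

{\rm (b)} If $\ell=n/2$, $M=\HH^{2n+1}_\ell$ and $k<n$, then every formal
embedding $(M,0)\to(\HH^{2(n+k)+1}_\ell,0)$ equals $T\circ L$ or
$T\circ L\circ\tau$ for some $T\in\Aut(\HH^{2(n+k)+1}_\ell,0)$.
\end{Thm}

For $\ell=0$, rigidity goes back to Webster \cite{We79} when $k_1=k_2=1$, and to
Faran \cite{Fa86} and Huang \cite{Hu99} when $k_1=0$. The case $\ell=0$,
$k_1=k_2$ was treated in \cite{EHZ04} by means of the Chern--Moser connection,
a method developed further for positive signature in \cite{BEH08,ES}. When the
source is itself a hyperquadric, Gao and Ng \cite{GN} have a coordinate-free
approach based on orthogonality. We know of no proof of Theorem~\ref{equiv} in
full generality other than that of \cite{EHZ05}.

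Several of our ingredients are known. Lemma~\ref{huang} is the homogeneous case
of Huang's lemma \cite[Lemma 3.2]{Hu99}, which also underlies \cite{EHZ05}; we
include a proof, and a different one is in \cite{DL}. Homogeneous coordinates
are used as in \cite{CM}. Our normalization of the multiplier is the one by
which Calabi \cite{Ca} passes from a K\"ahler potential to the diastasis. For
mappings between hyperquadrics, Gao \cite{G} characterizes linearity (up to a
null summand) by the multiplier having rank one. Al Helal and Lebl \cite{AL}
use weighted initial forms to bound the rank of multiples of $\rho$.

What makes the proof short is the following observation. Once the multiplier
is normalized to $1+b$, the nonlinear part of the mapping can be read off from
$b$, and it carries a factor $w$ (see \eqref{key}). If $w$ is given weight $3$
instead of the customary $2$, the mapping therefore drops out of the lowest
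order equation, and what remains is exactly the situation of Huang's lemma.

In section~\ref{s2} we state a uniqueness theorem for the normalized equation,
and we prove it in section~\ref{s3}. Theorem~\ref{equiv} is deduced in
section~\ref{s4} and Theorem~\ref{rigid} in section~\ref{s5}.
Section~\ref{s6}, on which nothing else depends, recovers the theorem of
\cite{EHZ05} on the Chern--Moser operator.

\section{Unique solvability of the normalized mapping equation}\label{s2}

On $\C^{n+2}=\C\times\C^n\times\C$ consider the Hermitian form
\[
[x,y]:=\lev{x'}{\bar y'}+\tfrac i2\,(x_{n+1}\bar y_0-x_0\bar y_{n+1}),
\qquad x=(x_0,x',x_{n+1}).
\]
It is nondegenerate and has $\ell+1$ negative eigenvalues. Write
$\hat Z:=(1,z,w)$, and likewise $\hat H:=(1,H)$ for a mapping $H$. Then
$\rho=[\hat Z,\hat Z]$.

We call a series $b$ {\em mixed} if $b(Z,0)=b(0,\bar Z)=0$. For any series $B$
we write
\[
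B=\sum B_{\mu\nu\gamma\delta}(z,\bar z)\,w^\gamma\bar w^\delta,
\]
where $B_{\mu\nu\gamma\delta}$ is homogeneous of degree $\mu$ in $z$ and of
degree $\nu$ in $\bar z$.

\begin{Thm}\label{core}
Let $A_j\in\cH_{k_j}$ with $k_1+k_2<n$, let $P=O(2)$ be $\C^{n+2}$-valued, and
let $b$ be mixed. If
\begin{equation}\label{main}
[\hat Z+P,\hat Z+P]+A_2=(1+b)(\rho+A_1),
\end{equation}
then $b=0$, $P=0$ and $A_1=A_2$.
\end{Thm}

\begin{Exa}
The bound on $k_1+k_2$ cannot be relaxed: \eqref{main} holds with $b=|w|^2$,
$P=(-w^2,0,0)$, $A_1=0$ and $A_2=|w|^2\lev{z}{\bar z}\in\cH_n$.
\end{Exa}

\section{Proof of Theorem~\ref{core}}\label{s3}

\begin{Lem}[Huang]\label{huang}
Let $k<n$, let $\phi_1,\dots,\phi_k$ be homogeneous polynomials on $\C^n$ of a
common degree $m\ge1$, and let $\psi_1,\dots,\psi_k$ be polynomials. If
$R(z,\xi):=\sum_j\phi_j(z)\psi_j(\xi)$ is divisible by $\lev{z}{\xi}$, then
$R=0$.
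\end{Lem}

\begin{proof}
Put $\phi=(\phi_1,\dots,\phi_k)$ and fix $z^0\in\C^n$. We show that
$R(z^0,\cdot)=0$, which is clear if $\phi(z^0)=0$. Otherwise consider
$S:=\{z:\phi(z)=\phi(z^0)\}$. This set is nonempty and defined by $k<n$
equations, hence infinite. Since $\phi(tz)=t^m\phi(z)$, it omits $0$ and has at
most $m$ points on each line through $0$. For every $z\in S$, the polynomial
$R(z^0,\cdot)=R(z,\cdot)$ is divisible by $\lev{z}{\cdot}$. It thus has
infinitely many pairwise nonproportional linear factors, and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{core}$]
Subtracting $\rho+A_1$ from \eqref{main} gives
\begin{equation}\label{expanded}
[P,\hat Z]+[\hat Z,P]+[P,P]+A_2-A_1=b\,(\rho+A_1).
\end{equation}
Write $P=(e,f,g)\in\C\times\C^n\times\C$, and let $b_1$ be the part of $b$ of
degree one in $\bar Z$. Compare the terms of degree at most one in $\bar Z$ in
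\eqref{expanded}. On the left only $[P,\hat Z]$ contributes. On the right we
have $b(Z,0)=0$ and $(\rho+A_1)(Z,0)=\frac i2w$. Hence
\begin{equation}\label{key}
[P,\hat Z]=\tfrac i2\,g+\lev{f}{\bar z}-\tfrac i2\,e\bar w=\tfrac i2\,w\,b_1.
\end{equation}
In particular $g=0$, so that $[P,P]=\lev{f}{\bar f}$. If $b=0$, then
\eqref{key} gives $P=0$, and \eqref{expanded} gives $A_1=A_2$.

Suppose that $b\ne0$. Give $z,\bar z$ weight $1$ and $w,\bar w$ weight $3$, and
let $d$ be the least weight of a monomial in $b$. By \eqref{key}, all monomials
in $[P,\hat Z]$ have weight at least $d+3$, and all those in $f$ have weight at
least $d+2$. So the first three terms of \eqref{expanded} contain only weights
$\ge d+3$. Also $\rho+A_1-\lev{z}{\bar z}$ contains only weights $\ge3$.
Therefore
\[
A_2-A_1=b\,\lev{z}{\bar z}+(\text{terms of weight}\ge d+3).
\]
Choose $b_{\mu\nu\gamma\delta}\neq0$ with $\mu+\nu+3\gamma+3\delta=d$. Then
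\begin{equation}\label{low}
(A_2-A_1)_{\mu+1,\nu+1,\gamma,\delta}
=b_{\mu\nu\gamma\delta}\,\lev{z}{\bar z}\neq0.
\end{equation}
Now $A_2-A_1$ is a sum of $k_1+k_2<n$ products $\phi(Z)\ov{\psi(Z)}$. Each of
them contributes to the left side of \eqref{low} a single product of a
homogeneous polynomial of degree $\mu+1$ in $z$ and a polynomial in $\bar z$.
This contradicts Lemma~\ref{huang}.
\end{proof}

\section{Application to formal equivalences}\label{s4}

\begin{proof}[Proof of Theorem~$\ref{equiv}$]
Let $H$ be a formal equivalence, so that
\[
(\rho+A_2)(H,\bar H)=Q\,(\rho+A_1).
\]
The left side has a nonzero linear part, so the real number $c:=Q(0)$ is not
zero. Put
\begin{equation}\label{qb}
q(Z):=c/Q(Z,0),\qquad b:=c^{-1}|q|^2Q-1.
\end{equation}
Then $q(0)=1$ and $b(Z,0)=0$. Since $b$ is real, it is mixed. Multiplying the
mapping equation by $|q|^2$, we get
\begin{equation}\label{hom}
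[q\hat H,q\hat H]+c\tilde A_2=c\,(1+b)(\rho+A_1),\qquad
\tilde A_2:=c^{-1}|q|^2A_2(H,\bar H).
\end{equation}
Here $\tilde A_2\in\cH_{k_2}$, because $q\cdot(\phi\circ H)=O(2)$ whenever
$\phi=O(2)$.

Let $\Lambda$ be the constant matrix with $q\hat H=\Lambda\hat Z+O(2)$. The
series $A_1$, $\tilde A_2$ and $b(\rho+A_1)$ have no terms of degree less than
three. So the terms of \eqref{hom} of degree at most one in each of $Z$ and
$\bar Z$ give
\begin{equation}\label{conf}
[\Lambda\hat Z,\Lambda\hat Z]=c\,[\hat Z,\hat Z],
\quad\text{that is,}\quad [\Lambda x,\Lambda y]=c\,[x,y]\ \text{ for all }x,y.
\end{equation}
Thus $\Lambda$ is invertible, and $q\hat H=\Lambda(\hat Z+P)$ with $P=O(2)$.
Divided by $c$, equation \eqref{hom} is now \eqref{main} with $\tilde A_2$ in
place of $A_2$. Theorem~\ref{core} yields
\[
q\hat H=\Lambda\hat Z,\qquad A_1=c^{-1}|q|^2A_2(H,\bar H).
\]
So $H$ is linear fractional with denominator $q$, and it preserves
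$\HH^{2n+1}_\ell$ by \eqref{conf}. Writing $c=\sigma\lambda^2$, we have
\eqref{rel}.

It remains to read off the parameters in \eqref{T}. Setting $\bar Z=0$ in
\eqref{conf} shows that the last component of $\Lambda\hat Z$ is $cw$, so
$\Lambda\hat Z=(q,\lambda(zU+wv),cw)$ for some matrix $U$ and vector $v$.
Setting $w=\bar w=0$ gives $\lev{zU}{\ov{zU}}=\sigma\lev{z}{\bar z}$. Hence $U$
is invertible and $v=aU$ for some $a$. Now \eqref{conf} becomes
\[
\lev{z+aw}{\ov{z+aw}}-\lev{z}{\bar z}
=\tfrac i2\big((q-1)\bar w-w(\bar q-1)\big).
\]
The coefficients of $z_j\bar w$ and $w\bar w$ give
$q(z,0)=1-2i\lev{z}{\bar a}$ and $\im q_w=-\lev{a}{\bar a}$. This is \eqref{T}
with $r=-\re q_w$.
\end{proof}

\section{Embeddings into hyperquadrics}\label{s5}

Let $M$ be defined by $\rho+A$, where $A$ has no terms of degree less than
three, and let $H=(F,G)\colon(M,0)\to(\HH^{2(n+k)+1}_{\ell'},0)$ be a formal
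embedding. We use the symbol $[\cdot,\cdot]$ also for the form on $\C^{n+k+2}$
attached to the target, so that the mapping equation is
\[
[\hat H,\hat H]=Q\,(\rho+A).
\]
Its linear terms give $dG(0)=Q(0)\,dw$. The embedding is {\em CR transversal}
if $dG(0)\ne0$, that is, if $Q(0)\neq0$. This is automatic when $\ell'=\ell$.
Indeed, if $Q(0)=0$, then $dF(0)$ is injective, and the terms bilinear in
$(z,\bar z)$ show that $F_z(0)$ maps $\C^n$ onto an $n$-dimensional isotropic
subspace. A nondegenerate Hermitian form with $\ell<n$ negative eigenvalues has
no such subspace.

\begin{Pro}\label{two}
Let $H_j\colon(M,0)\to(\HH^{2(n+k_j)+1}_{\ell_j},0)$, $j=1,2$, be CR transversal
formal embeddings with $k_1+k_2<n$. Then, in suitable formal coordinates $Z$,
\[
q_j\hat H_j=\Lambda_j\hat Z+\phi_j,\qquad j=1,2,
\]
where $q_j(0)=1$, the linear map $\Lambda_j$ satisfies
$[\Lambda_jx,\Lambda_jy]=c_j[x,y]$ with $c_j\in\R\setminus\{0\}$, and
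$\phi_j=O(2)$ takes values in the orthogonal complement $E_j$ of the range of
$\Lambda_j$. Moreover,
\begin{equation}\label{AA}
c_1^{-1}[\phi_1,\phi_1]=c_2^{-1}[\phi_2,\phi_2],
\end{equation}
and $M$ is defined by $\rho+c_1^{-1}[\phi_1,\phi_1]$.
\end{Pro}

\begin{proof}
Consider first one CR transversal embedding $H$ of codimension $k$. Put
$c=Q(0)$, define $q$ and $b$ by \eqref{qb}, and write
$q\hat H=\Lambda\hat Z+O(2)$. Then $[q\hat H,q\hat H]=c(1+b)(\rho+A)$, and
\eqref{conf} follows as before. So the range of $\Lambda$ is nondegenerate, and
its orthogonal complement $E$ has dimension $k$. Splitting $q\hat H$
accordingly, we obtain $P=O(2)$ and an $E$-valued $\phi=O(2)$ with
\begin{equation}\label{split}
\begin{gathered}
q\hat H=\Lambda(\hat Z+P)+\phi,\\
[\hat Z+P,\hat Z+P]+c^{-1}[\phi,\phi]=(1+b)(\rho+A).
\end{gathered}
\end{equation}
Expanding $\phi$ in an orthogonal basis of $E$ shows that
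$c^{-1}[\phi,\phi]\in\cH_k$.

Apply this to $H_1$, and write $\hat Z+P=(1+e)\hat J$, where $e=O(2)$ and
$J=Z+O(2)$. Take $J$ as the new coordinate system, and divide $q$ and $\phi$ by
$1+e$. Then $H_1$ has the required form, and by \eqref{split} $M$ is defined by
$\rho+A_1$ with $A_1:=c_1^{-1}[\phi_1,\phi_1]\in\cH_{k_1}$. In these
coordinates apply \eqref{split} to $H_2$, with $A=A_1$. Theorem~\ref{core}
gives $P=0$ and \eqref{AA}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{rigid}$]
(a) Apply Proposition~\ref{two} with $\ell_1=\ell_2=\ell$. The target forms have
$\ell+1$ negative eigenvalues. The range of $\Lambda_j$ accounts for $\ell+1$ of
them if $c_j>0$, and for $n-\ell+1\ge\ell+1$ if $c_j<0$. Hence $E_j$ is positive
definite, and $c_j<0$ is possible only if $\ell=n/2$. With $t:=c_2/c_1$,
equation \eqref{AA} says that the Taylor coefficients of $\phi_1$ and $\phi_2$
satisfy
\begin{equation}\label{gram}
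[\phi_{2,\alpha},\phi_{2,\beta}]=t\,[\phi_{1,\alpha},\phi_{1,\beta}]
\quad\text{for all multi-indices }\alpha,\beta.
\end{equation}
If $t<0$, then $\ell=n/2$, and taking $\alpha=\beta$ gives $\phi_1=0$. Then $M$
is equivalent to the hyperquadric, which is the excluded case. So $t>0$.

Replace $H_1$ by $L\circ H_1$. This adds positive directions to $E_1$ and makes
$\dim E_1=\dim E_2$. Two families of vectors with the same Gram matrix, in
positive definite spaces of the same finite dimension, differ by a unitary map
(compare \cite{Da}). So \eqref{gram} provides a linear map $S\colon E_1\to E_2$
with $S\phi_1=\phi_2$ that multiplies the form by $t$. Extend $S$ to
$\C^{n+k_2+2}$ by $S\Lambda_1=\Lambda_2$. Then $[Sx,Sy]=t[x,y]$ for all $x,y$,
and $S(q_1\hat H_1)=q_2\hat H_2$. Setting $Z=0$ shows that $S$ fixes $(1,0,0)$.
The projective transformation induced by $S$ is the required $T$.

(b) Let $H_2$ be the given embedding, let $k_1=0$, and take for $H_1$ the
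identity or $\tau$. By Proposition~\ref{two}, $t$ is the value at $0$ of the
unit $[\hat H_2,\hat H_2]/[\hat H_1,\hat H_1]$, which does not depend on the
coordinates. Since $\rho(\tau,\bar\tau)=-\rho$, one of the two choices gives
$t>0$. The last paragraph of the proof of (a) then applies.
\end{proof}

\begin{Rem}
Proposition~\ref{two} also contains the version for different signatures
\cite[Theorem 5.3]{EHZ05}. If $\ell\le\ell_j<n-\ell$, the count of eigenvalues
above shows that $c_j>0$ and that $E_j$ has $\ell_j-\ell$ negative eigenvalues.
Choose a basis $(v_s)$ of $E_j$ that is orthonormal for $c_j^{-1}[\cdot,\cdot]$,
negative vectors first. After the target coordinates are reordered, the map
$\Lambda_jx+\sum y_sv_s\mapsto(x_0,x',y,x_{n+1})$ induces an automorphism $T_j$
of the target with $T_j\circ H_j=(z,\varphi_j,w)$ and $\varphi_j=O(2)$. Equation
\eqref{AA} becomes
$\langle\varphi_1,\bar\varphi_1\rangle_{\ell_1-\ell}
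=\langle\varphi_2,\bar\varphi_2\rangle_{\ell_2-\ell}$.
\end{Rem}

\section{The Chern--Moser operator}\label{s6}

The main technical result of \cite{EHZ05} was not needed above. It follows from
the linearization of the same argument.

\begin{Thm}[{\cite[Theorem 2.2]{EHZ05}}]
Let $A$ be a real series without terms of degree at most one in $\bar Z$, such
that every $A_{\mu\nu\gamma\delta}$ with $\delta\le1$ is a sum of fewer than $n$
products $\phi(z)\ov{\psi(z)}$. Let $f,g=O(2)$ take values in $\C^n$ and $\C$,
with $\re g_{ww}(0)=0$. If $\im(g-2i\lev{\bar z}{f})=A$ on $\HH^{2n+1}_\ell$,
then $f=0$ and $g=0$.
\end{Thm}

\begin{proof}
The equation says that $2\re\,[(0,f,g),\hat Z]+A=Q\rho$ for a real series $Q$,
and $Q(0)=0$ since the left side has no linear terms. Write $Q=h+\bar h+b$, with
$h=Q(Z,0)$ and $b$ real and mixed, and put $P:=(0,f,g)-h\hat Z$. Then
\[
2\re\,[P,\hat Z]+A=b\rho.
\]
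The terms free of $\bar Z$ give $g=hw$. The terms bilinear in $(Z,\bar Z)$ show
that the linear part of $h$ is $sw$ with $s$ real. Thus $g_{ww}(0)=2s$, so $s=0$
and $P=O(2)$. As in \eqref{key} we get $[P,\hat Z]=\frac i2wb_1$, and hence
\[
A=b\,\lev{z}{\bar z}-b\im w+\im(wb_1).
\]
Suppose that $b_{\mu\nu\gamma\delta}\ne0$ for some index with $\delta\le1$, and
choose such an index with $\gamma+\delta$ least. Both $b_1$ and $\bar b_1$ are
sums of terms of $b$. So the last two summands contribute to
$A_{\mu+1,\nu+1,\gamma,\delta}$ only multiples of
$b_{\mu+1,\nu+1,\gamma-1,\delta}$ and $b_{\mu+1,\nu+1,\gamma,\delta-1}$, which
vanish by minimality. Thus
$A_{\mu+1,\nu+1,\gamma,\delta}=b_{\mu\nu\gamma\delta}\lev{z}{\bar z}$, contrary
to Lemma~\ref{huang}. It follows that $b_1=0$, and so $P=0$. The first component
of $P$ is $-h$, whence $h=0$ and $(f,g)=0$.
\end{proof}

\end{document}
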